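\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\Pol}{\mathrm{Pol}(\mathfrak p^-)_q}
\newcommand{\CD}{C(\overline{\mathbb D})}
\newcommand{\TT}{\mathbb T}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{Continuous functions on quantum bounded symmetric domains: the spectrum and independence of $q$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every irreducible bounded symmetric domain, classical or exceptional, we classify the irreducible $*$-representations of the quantum polynomial algebra of Sinel'shchikov and Vaksman and show that all of them are weakly contained in the Fock representation. We then prove that the $C^*$-algebra of continuous functions on the closed quantum domain does not depend on $q\in(0,1)$. In contrast, its holomorphic subalgebra determines $q$ unless the domain is the disc.
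\end{abstract}

\section{Introduction}

When Woronowicz introduced the quantum group $SU_q(2)$, he observed that its $C^*$-algebra is the same for all $q\in(0,1)$ \cite{Wo}. The parameter is recorded by the coproduct and is invisible in the underlying noncommutative space. For compact semisimple groups this space is now well understood. Its points, the irreducible representations, were classified by Soibelman (see \cite{KS}), and their topology was found by Neshveyev and Tuset \cite{NT}. Independence of $q$ was proved by Nagy for $SU(3)$ \cite{Na} and by Giselsson in general \cite{G2}.

On the non-compact side, Sinel'shchikov and Vaksman \cite{SV} attached to each irreducible bounded symmetric domain $\mathbb D\subset\mathfrak p^-$ a $*$-algebra $\Pol$. It has a distinguished Fock representation, whose closure $\CD_q$ plays the role of the algebra of continuous functions on the closed domain. These algebras are the basis of Vaksman's noncommutative complex analysis \cite{V1}, and they raise the same questions as compact quantum groups. What are the irreducible representations of $\Pol$? Do they all extend to $\CD_q$? Does $\CD_q$ depend on $q$?

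In rank one the answers are known \cite{KL,PW,PS}. The representations were classified for $2\times2$ matrices by Turowska \cite{Tu} and for symmetric $2\times2$ matrices by Bershtein \cite{Be}. In their proof of the maximum modulus principle for the ball of $n\times n$ matrices, Bershtein, Giselsson and Turowska \cite{BGT} realized the Fock representation inside a tensor power of the Toeplitz algebra, by mapping the quantum matrix to a corner of $SU_q(2n)$. Giselsson \cite{G1} used this map to answer the first two questions for square matrices, and he later proved independence of $q$ for $2\times 2$ matrices \cite{G3}. To our knowledge, the third question has remained open even for $3\times3$ matrices, and the first two for general domains, where the map of \cite{BGT} is not available.

We answer all three questions for all irreducible domains. The irreducible representations are labelled by pairs $(S,c)$, where $S$ is a set of pairwise orthogonal non-compact positive roots and $c$ assigns a unimodular number to each element of $S$. (The same sets label the orbits of a Borel subgroup in an abelian nilradical \cite{Pa}.) All these representations are weakly contained in the Fock representation, so $\CD_q$ is the universal enveloping $C^*$-algebra of $\Pol$. Our main result is that the algebras $\CD_q$, $0<q<1$, are all isomorphic, by isomorphisms that preserve the labels and depend continuously on $q$.

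The classification is obtained by applying a Wold decomposition to one generator after another. This idea comes from the rank one case \cite{PW}; compare also \cite{G1}. The point here is that the process can be continued in every type, and that it gives explicit formulas without any map into a compact quantum group. We study the topology of the spectrum by tensoring with representations of $SU_q(2)$, as is done for compact groups in \cite{KS,NT}. The plan of building an isomorphism one stratum at a time is that of \cite{Na,G2}. In our situation the torus does not act freely on the spectrum, and we carry out the inductive step by means of the homogeneous extensions of Pimsner, Popa and Voiculescu \cite{PPV}.

Section 2 describes $\Pol$, classifies its representations (Theorem \ref{class}) and constructs a composition series. In Section 3 we prove that neither the topology of the spectrum nor the algebra depends on $q$ (Theorems \ref{top} and \ref{main}). We end by computing the $K$-theory and showing that the holomorphic subalgebra does depend on $q$.

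\medskip

We use the following notation. A representation is a unital $*$-representation by bounded operators. We write $\mathcal K$ for the compact operators, $\TT$ for the unit circle, and $\mathcal T$ for the $C^*$-algebra generated by the shift $e_n\mapsto e_{n+1}$ on $\ell^2=\ell^2(\mathbb Z_+)$. For $\theta\in\TT$, $\chi_\theta$ is the character of $\mathcal T$ that sends the shift to $\theta$. The support $\supp\rho$ of a representation $\rho$ is the set of classes of irreducible representations weakly contained in it, and $\cl$ denotes closure in the spectrum. Finally, $(t;t)_n=(1-t)\cdots(1-t^n)$.

\section{The $*$-algebra $\Pol$ and its representations}

\subsection{The $*$-algebra $\Pol$}

An irreducible bounded symmetric domain $\mathbb D$ is given by a complex simple Lie algebra $\mathfrak g$ and a simple root $\alpha_0$ that has coefficient $1$ in the highest root. Let $\alpha_i$, $i\in I$, be the other simple roots and $\mathfrak k$ the corresponding Levi subalgebra. Let $\Phi$ be the set of positive roots that involve $\alpha_0$, so that $N=|\Phi|=\dim\mathbb D$. The inner product is normalized by $(\alpha,\alpha)=2$ for short roots. The sum of two elements of $\Phi$ is never a root. Hence, for distinct $\beta,\gamma\in\Phi$,
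\begin{equation}\label{roots}
(\beta,\gamma)\ge0,\qquad (\beta,\gamma)>0\iff\beta-\gamma\text{ is a root}.
\end{equation}
A total order on $\Phi$ is \emph{admissible} if it is induced by a real linear functional $f$ that is positive on the simple roots. We fix such an order, $\beta_1<\dots<\beta_N$. The results of this section hold for every choice.

Let $0<q<1$ and $t_\beta=q^{(\beta,\beta)}$. The algebra $\Pol$ is a locally finite module $*$-algebra over $U_q\mathfrak k$ with its compact involution. It is graded by the root lattice $Q$ of $\mathfrak g$, and is generated as a $*$-algebra by elements $z_\beta$ of weight $\beta\in\Phi$, which span a simple $U_q\mathfrak k$-module. We need the following known facts.

\begin{itemize}
\item[(P1)] The monomials $z_{\beta_1}^{n_1}\cdots z_{\beta_N}^{n_N}$ form a basis of the subalgebra $\mathbb C[\mathfrak p^-]_q$ generated by the $z_\beta$. For $\beta<\gamma$,
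\begin{equation}\label{R1}
z_\gamma z_\beta-q^{(\beta,\gamma)}z_\beta z_\gamma\in\operatorname{span}\{z_\epsilon z_{\epsilon'}:\beta<\epsilon\le\epsilon'<\gamma,\ \epsilon+\epsilon'=\beta+\gamma\}.
\end{equation}
\item[(P2)] For all $\beta,\gamma\in\Phi$,
\begin{multline}\label{R2}
z_\beta^*z_\gamma-q^{(\beta,\gamma)}z_\gamma z_\beta^*-\delta_{\beta\gamma}(1-t_\beta)\\
\in\operatorname{span}\{z_{\gamma'}z_{\beta'}^*:\beta'<\beta,\ \gamma'-\beta'=\gamma-\beta\}.
\end{multline}
\item[(P3)] The module generated by a vector $v_0$ with $z_\beta^*v_0=0$, $\beta\in\Phi$, is free over $\mathbb C[\mathfrak p^-]_q$ and has a positive definite inner product compatible with the involution. It is called the \emph{Fock representation}.
\end{itemize}

Here (P2) is the definition of the product in $\Pol$, combined with the triangular form of the universal $R$-matrix. For this and for (P3) see \cite{SV,V1} and \cite[Section 1]{V2}. The algebra $\mathbb C[\mathfrak p^-]_q$ is the quantum Schubert cell algebra with set of roots $\Phi$ \cite{Ja,Sh,V1}, and (P1) is its PBW theorem with the straightening law of \cite{LS}. The latter applies to every admissible order, because the initial segments of such an order are inversion sets.

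We obtain $z_\beta$ from $z_{\alpha_0}$ by applying a fixed product of the generators $E_i$ and a positive normalizing factor. The coefficients in \eqref{R1} and \eqref{R2}, and those of the $U_q\mathfrak k$-action, are then real and continuous in $q$. For $n\times n$ matrices these are the relations of \cite{BGT}, with $z_{\alpha_0}=z_n^n$. The torus $T=\operatorname{Hom}(Q,\TT)$ acts by the automorphisms $z_\beta\mapsto t(\beta)z_\beta$.

Give $z_\beta$ and $z_\beta^*$ the \emph{size} $f(\beta)^2$, and add sizes in products. In each of the relations \eqref{R1} and \eqref{R2}, all terms other than the first two have smaller size than those two. Induction on the size gives:

\begin{itemize}
\item[(P4)] The monomials written in any prescribed order of the $2N$ generators span $\Pol$. The same holds for the algebra generated by $z_{\beta_1},\dots,z_{\beta_j}$.
\end{itemize}

For $\gamma=\beta$ we write \eqref{R2} as
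\begin{equation}\label{diag}
z_\beta^*z_\beta=t_\beta z_\beta z_\beta^*+\sum_{\epsilon<\beta}b_{\beta\epsilon}z_\epsilon z_\epsilon^*+1-t_\beta .
\end{equation}
Since $t_\beta<1$, induction on $\beta$ bounds $\|z_\beta\|$ uniformly over all representations. Thus $\Pol$ has a universal enveloping $C^*$-algebra. The same estimate, applied degree by degree, shows that the Fock representation is bounded. We denote the norm closures of $\Pol$ and $\mathbb C[\mathfrak p^-]_q$ in the Fock representation by $\CD_q$ and $A(\mathbb D)_q$.

Let $y$ be a polynomial of weight $\nu$ in the $z_\gamma$, $\gamma>\beta$. By \eqref{R1}, $\partial_\beta y:=yz_\beta-q^{(\beta,\nu)}z_\beta y$ is again such a polynomial. Comparing the value of $f$ on the weight $\nu+k\beta$ with the degree shows that $\partial_\beta^ky=0$ for large $k$. By induction on $n$,
\begin{equation}\label{binom}
yz_\beta^n=\sum_{k=0}^n\frac{(t;t)_n}{(t;t)_k(t;t)_{n-k}}\,q^{(n-k)(\beta,\nu)}z_\beta^{n-k}\,\partial_\beta^ky,\qquad t=t_\beta .
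\end{equation}

We also recall the Wold decomposition for the quantum disc \cite{KL,PW}. Let $Z$ be a bounded operator on a non-zero Hilbert space with $Z^*Z=tZZ^*+\kappa$, where $0<t<1$. Then $\kappa\ge0$; put $r^2=\kappa/(1-t)$. The \emph{pure part} of the space is the closure of $\bigcup_n\ker Z^{*n}$. It equals $\bigoplus_nZ^n\ker Z^*$, and $\|Z^n\xi\|^2=r^{2n}(t;t)_n\|\xi\|^2$ for $\xi\in\ker Z^*$. On its orthogonal complement, $Z$ is $r$ times a unitary. If $\kappa=0$, then $Z=0$ and the whole space is pure.

\subsection{Orthogonal sets and vacuum vectors}

Let $S\subset\Phi$ be an \emph{orthogonal set}, that is, a possibly empty set of pairwise orthogonal roots. A root $\beta\in\Phi$ is \emph{shaded} if $\beta-\mu$ is a positive root for some $\mu\in S$. By \eqref{roots}, this means that $\mu<\beta$ and $(\beta,\mu)>0$. The roots that are neither shaded nor in $S$ are \emph{free}, and they form the set $F(S)$. For matrices, $S$ is a placement of non-attacking rooks, and a box is shaded if a rook stands below it in its column or to its right in its row.

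\begin{definition}
Let $c\in\TT^S$. A unit vector $\Omega$ in a representation of $\Pol$ is a vacuum vector of type $(S,c)$ if $z_\beta^*\Omega=0$ for free $\beta$, $z_\beta\Omega=0$ for shaded $\beta$, and
$$z_\mu\Omega=r_\mu c_\mu\Omega,\qquad z_\mu^*\Omega=r_\mu\bar c_\mu\Omega\qquad(\mu\in S)$$
for some numbers $r_\mu>0$.
\end{definition}

This notion does not depend on the admissible order. Define real numbers $\kappa_\beta=\kappa_\beta(S)$ and $m_\beta$ recursively by
$$\kappa_\beta=1-t_\beta+\sum_{\epsilon<\beta}b_{\beta\epsilon}m_\epsilon,\qquad
m_\beta=\begin{cases}0,&\beta\text{ free},\\ \kappa_\beta/(1-t_\beta),&\beta\in S,\\ -\kappa_\beta/t_\beta,&\beta\text{ shaded}.\end{cases}$$
The number $\kappa_\beta$ is continuous in $q$ and depends only on the elements of $S$ that precede $\beta$.

\begin{lemma}\label{adapted}
Let $\beta\in\Phi$ be orthogonal to $S$ and larger than all elements of $S$. Let $L$ be a subspace of a representation space such that
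\begin{itemize}
\item[$(*)$] $z_\epsilon^*L=0$ for free $\epsilon<\beta$, $z_\epsilon L=0$ for all shaded $\epsilon$, and $z_\mu$, $z_\mu^*$ act on $L$ as non-zero scalars for $\mu\in S$.
\end{itemize}
Then for every $\gamma\ge\beta$ orthogonal to $S$,
$$z_\beta^*z_\gamma=q^{(\beta,\gamma)}z_\gamma z_\beta^*+\delta_{\beta\gamma}\kappa_\beta(S)\quad\text{on }L.$$
\end{lemma}

\begin{proof}
By \eqref{diag} and induction, $z_\epsilon z_\epsilon^*=m_\epsilon$ on $L$ for all $\epsilon<\beta$. This settles the case $\gamma=\beta$.

Let $\gamma>\beta$. We show by induction on $\beta'<\beta$ that $z_{\gamma'}z_{\beta'}^*L=0$ whenever $\gamma'=\beta'+\gamma-\beta$ lies in $\Phi$. This is clear if $\beta'$ is free. Otherwise there is $\mu\in S$ with $\mu\le\beta'$ and $(\beta',\mu)>0$. Then $\gamma'>\beta'\ge\mu$ and $(\gamma',\mu)=(\beta',\mu)$, so $\gamma'$ is shaded. Hence $z_{\beta'}^*z_{\gamma'}L=0$, and \eqref{R2} together with the inductive hypothesis gives $z_{\gamma'}z_{\beta'}^*L=0$. Now apply \eqref{R2} to the pair $\beta,\gamma$.
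\end{proof}

\begin{lemma}\label{state}
The state $\omega$ of a vacuum vector $\Omega$ of type $(S,c)$ is pure, depends only on $(S,c)$, and vanishes on all weights outside $\mathbb ZS$. Moreover, $\omega(z_\beta)\ne0$ if and only if $\beta\in S$. We have $r_\mu^2=\kappa_\mu/(1-t_\mu)$ for $\mu\in S$ and $\|z_\beta\Omega\|^2=\kappa_\beta$ for $\beta\in F(S)$.
\end{lemma}

\begin{proof}
The formulas follow from Lemma \ref{adapted}, applied to $L=\mathbb C\Omega$ and to initial segments of $S$. Use (P4), placing the generators that kill $\Omega$ by definition on the right, their adjoints on the left, and the $z_\mu,z_\mu^*$, $\mu\in S$, in the middle. Only monomials in the middle generators contribute to $\omega$, and their values are determined by $(S,c)$. Finally, the conditions on $\Omega$ have the form $\omega(x^*x)=0$. They define a face of the state space, and this face is a single point.
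\end{proof}

\subsection{Classification of the irreducible representations}

\begin{theorem}\label{class}
\begin{enumerate}
\item For every orthogonal set $S\subset\Phi$ and every $c\in\TT^S$ there is an irreducible representation $\pi_{S,c}$ of $\Pol$ with a vacuum vector of type $(S,c)$. These representations are pairwise inequivalent, and every irreducible representation is equivalent to one of them.
\item The representation $\pi_{S,c}$ can be realized on $H_S=(\ell^2)^{\otimes F(S)}$ so that each $\pi_{S,c}(z_\gamma)$ lies in $\mathcal T^{\otimes F(S)}$ and is norm continuous in $(q,c)$.
\item Every $\pi_{S,c}$ is weakly contained in the Fock representation $\pi_\emptyset$. Hence $\CD_q$ is the universal enveloping $C^*$-algebra of $\Pol$.
\end{enumerate}
\end{theorem}

For $n\in\mathbb Z_+^{F(S)}$ let $z^n$ be the product of the $z_\beta^{n_\beta}$ in increasing order of $\beta$. We put $r_\beta^2=\kappa_\beta/(1-t_\beta)$ also for free $\beta$.

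\begin{proposition}\label{tree}
An irreducible representation of $\Pol$ on $H$ has a vacuum vector $\Omega$, which is unique up to a scalar. If its type is $(S,c)$, then the vectors $z^n\Omega$, $n\in\mathbb Z_+^{F(S)}$, are pairwise orthogonal, span a dense subspace, and satisfy
$\|z^n\Omega\|^2=\prod_\beta r_\beta^{2n_\beta}(t_\beta;t_\beta)_{n_\beta}$.
\end{proposition}

\begin{proof}
For $j=0,\dots,N$ we construct an orthogonal set $S_j\subset\{\beta_1,\dots,\beta_j\}$ and a non-zero closed subspace $H_j$ with the following properties, in which ``free'' and ``shaded'' refer to $S_j$.
\begin{itemize}
\item[(i)] We have $z_\epsilon^*H_j=0$ for free $\epsilon\le\beta_j$ and $z_\epsilon H_j=0$ for all shaded $\epsilon$. For $\mu\in S_j$, both $z_\mu$ and $z_\mu^*$ act on $H_j$ as non-zero scalars.
\item[(ii)] The space $H_j$ is invariant under the $z_\gamma$, $\gamma>\beta_j$. Their restrictions $Z_\gamma$ have no non-trivial common reducing subspace.
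\item[(iii)] The space $H$ is the orthogonal sum of the spaces $z^nH_j$, where $n$ is supported on the free roots $\le\beta_j$. Each such $z^n$ is a multiple of an isometry on $H_j$.
\end{itemize}
Start with $H_0=H$ and $S_0=\emptyset$. Given $H_j$, put $\beta=\beta_{j+1}$. If $\beta$ is shaded, we change nothing. So assume that $\beta$ is orthogonal to $S_j$.

We first show that $z_\beta^*H_j\subset H_j$. By (iii) it suffices to check that $z_\beta z^nH_j\perp H_j$ for $n\neq0$. By \eqref{R1}, $z_\beta z^n$ is a multiple of $z^nz_\beta$ plus a polynomial $y$ in $z_{\beta_1},\dots,z_{\beta_j}$. The first term maps $H_j$ into $z^nH_j$. By \eqref{roots}, the weight of $y$ has positive inner product with $\beta$, so it is not in $\mathbb ZS_j$. Write $y$ with the free generators on the left and the shaded ones on the right. Every monomial contains one of these, so $yH_j\perp H_j$ by (i).

Since $Z_\gamma=0$ for shaded $\gamma$, Lemma \ref{adapted} now gives
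\begin{equation}\label{ZZ}
Z_\beta^*Z_\gamma=q^{(\beta,\gamma)}Z_\gamma Z_\beta^*+\delta_{\beta\gamma}\kappa_\beta\qquad(\gamma\ge\beta).
\end{equation}
For $\gamma>\beta$, the space $\bigcup_n\ker Z_\beta^{*n}$ is invariant under $Z_\gamma$ by \eqref{ZZ}. It is invariant under $Z_\gamma^*$ by the adjoint of \eqref{binom}, in which $k$ is bounded independently of $n$. By (ii), the pure part of $Z_\beta$ is therefore $0$ or $H_j$.

In the first case $Z_\beta$ is a non-zero multiple of a unitary. Taking norms in \eqref{ZZ}, we get $Z_\gamma=0$ if $\gamma>\beta$ and $(\beta,\gamma)>0$. The other $Z_\gamma$ commute with $Z_\beta$ and $Z_\beta^*$. By (ii), $Z_\beta$ is a scalar. We put $S_{j+1}=S_j\cup\{\beta\}$ and $H_{j+1}=H_j$.

In the second case we put $S_{j+1}=S_j$ and $H_{j+1}=\ker Z_\beta^*$. Then (i) and (iii) hold, and $H_{j+1}$ is invariant under $Z_\gamma$, $\gamma>\beta$, by \eqref{ZZ}. Suppose that $H_{j+1}=K\oplus K'$ with both summands invariant. By \eqref{binom}, the complementary subspaces $\bigoplus_nZ_\beta^nK$ and $\bigoplus_nZ_\beta^nK'$ of $H_j$ are invariant under all $Z_\gamma$, $\gamma\ge\beta$. So one of them is zero, which proves (ii).

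For $j=N$, (ii) says that $H_N$ is a line, and by (i) it is spanned by a vacuum vector. The assertions about $z^n\Omega$ follow from (iii) and the Wold decomposition.

Let $\Omega'$ be any vacuum vector, of type $(S',c')$. Assume inductively that $\Omega'\in H_j$ and $S'\cap\{\beta_1,\dots,\beta_j\}=S_j$. If $\beta=\beta_{j+1}$ is free for $S'$, then $Z_\beta^*\Omega'=0$, so we are in the second case and $\Omega'\in H_{j+1}$. If $\beta\in S'$, then $Z_\beta$ has a non-zero eigenvalue, so we are in the first case. Hence $\Omega'\in H_N$.
\end{proof}

Suppose that $\kappa_\beta>0$ for all $\beta\in F(S)$. The normalized vectors $z^n\Omega$ then identify $H$ with $H_S$. If $\beta=\beta_{j+1}$ is free, we have $H_j=\ell^2\otimes H_{j+1}$. Put $t=t_\beta$, $Xe_n=(1-t^{n+1})^{1/2}e_{n+1}$ and $De_n=q^ne_n$. By \eqref{binom}, for a polynomial $y$ of weight $\nu$ in the generators that follow $z_\beta$,
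\begin{equation}\label{mob}
z_\beta|_{H_j}=r_\beta X\otimes1,\qquad
y|_{H_j}=\sum_{k\ge0}\frac{D^{(\beta,\nu)}X^{*k}}{r_\beta^k\,(t;t)_k}\otimes(\partial_\beta^ky)|_{H_{j+1}} .
\end{equation}
The sum is finite and $(\beta,\nu)\ge0$. If $\beta$ is not free, then $H_j=H_{j+1}$ and $z_\beta|_{H_j}$ is $r_\beta c_\beta$ or $0$. Descending from $j=N$ to $j=0$, we obtain formulas for the $z_\gamma$ as elements of $\mathcal T^{\otimes F(S)}$.

\medskip

{\bf Proof of Theorem \ref{class}.}
We show by induction on $|S|$ that $\pi_{S,c}$ exists, that it is weakly contained in the Fock representation, and that $\kappa_\gamma(S)>0$ for all $\gamma\in F(S)$. By Lemma \ref{state}, any vacuum vector generates an irreducible representation. For $S=\emptyset$ we take $v_0$, and $\kappa_\gamma=1-t_\gamma$.

Let $S'=S\cup\{\beta\}$, where $\beta=\beta_{j+1}$ is the largest element of $S'$. Then $\beta\in F(S)$. Compose $\pi_{S,c}$ with $\chi_\theta$ applied to the tensor factor $\beta$. We get a representation $\rho$ that is weakly contained in $\pi_{S,c}$. We claim that $\Omega'=e_0\otimes\dots\otimes e_0$ is a vacuum vector for $\rho$, of type $(S',(c,\theta))$.

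Let $P\in\mathcal T^{\otimes F(S)}$ be the projection onto the closed span of the vectors $z_\beta^n\Omega$, which lies in $H_j$. Its image under $\chi_\theta$ is the projection onto $\mathbb C\Omega'$. The required conditions for $\gamma<\beta$, and for $\gamma$ shaded by $S$, follow from (i). The operator $z_\beta$ commutes with $P$ and acts on its range as $r_\beta X$, which gives the condition for $\beta$. If $\gamma>\beta$ and $(\beta,\gamma)>0$, then $\rho(z_\gamma)\Omega'=0$ by \eqref{mob}, because $\chi_\theta(D)=0$.

It remains to consider $\gamma>\beta$ orthogonal to $S'$. The weight of $(z^m)^*z_\gamma^*z_\beta^n$ has negative inner product with $\gamma$, so it is not in $\mathbb ZS$. By Lemma \ref{state}, $z_\gamma^*P=0$, and hence $\rho(z_\gamma)^*\Omega'=0$. This proves the claim.

For the same $\gamma$, formula \eqref{mob} identifies $\rho(z_\gamma)\Omega'$ with $z_\gamma\Omega$ plus a combination of the vectors $(\partial_\beta^kz_\gamma)\Omega$, $k\geq1$. These are orthogonal to $z_\gamma\Omega$, since $k\beta\notin\mathbb ZS$. Thus $\kappa_\gamma(S')\ge\kappa_\gamma(S)>0$. For free $\gamma<\beta$ we have $\kappa_\gamma(S')=\kappa_\gamma(S)$. The induction is complete.

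Statements 1 and 3 now follow from Proposition \ref{tree} and Lemma \ref{state}. Statement 2 follows from \eqref{mob}, since $X$ and $D$ are norm continuous in $q$ and the $r_\beta$ are positive and continuous. \qed

\medskip

We identify the spectrum of $\CD_q$, as a set, with
$$\Sigma=\bigsqcup_S\TT^S,$$
and call the tori $\TT^S$ its \emph{strata}. The strata are the $T$-orbits, because $\pi_{S,c}\circ t$ has type $(S,(t(\mu)c_\mu)_\mu)$. For $2\times2$ matrices there are seven strata. For the two exceptional domains there are $57$ and $208$.

\subsection{A composition series}

Write $S\prec S'$, and say that $S'$ is \emph{later} than $S$, if the smallest root that lies in exactly one of the two sets lies in $S'$. This is a total order whose first element is $\emptyset$.

Let $J\subset(0,1)$ be a compact interval, possibly a point. Let $\mathcal A\subset C(J,\mathcal T^{\otimes\Phi})$ be the $C^*$-algebra generated by $C(J)$ and the functions $q\mapsto\pi_\emptyset(z_\beta)$. It is a continuous field over $J$ with fibres $\CD_q$. By Theorem \ref{class}, the representations $\pi_{S,c}$ combine to $*$-homomorphisms
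$$\Pi_S:\mathcal A\to C(J\times\TT^S,B(H_S)),$$
and the evaluations of these exhaust the irreducible representations of $\mathcal A$. Put $\mathcal A_S=\mathcal A/\bigcap_{S'\succeq S}\ker\Pi_{S'}$. Let $S^+$ be the successor of $S$, with $\mathcal A_{S^+}=0$ if there is none.

\begin{lemma}\label{series}
The irreducible representations of $\mathcal A_S$ are the $\pi_{S',c}$ with $S'\succeq S$ and $q\in J$. The map $\Pi_S$ identifies the kernel of $\mathcal A_S\to\mathcal A_{S^+}$ with $C(J\times\TT^S,\mathcal K(H_S))$.

In particular, $\CD_q$ is of type I, and for $x\in\TT^S$ the set $\cl\{x\}\setminus\{x\}$ lies in the strata later than $S$.
\end{lemma}

\begin{proof}
We construct self-adjoint elements $a_j\in\mathcal A$ with the following property for every $S'\succeq S$. If $S'$ and $S$ agree on $\{\beta_1,\dots,\beta_j\}$, then $\Pi_{S'}(a_j)$ is the projection $P_j$ onto $H_j$; otherwise $\Pi_{S'}(a_j)=0$.

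Put $a_0=1$. If $\beta=\beta_{j+1}\notin F(S)$, put $a_{j+1}=a_j$. If $\beta\in F(S)$, put
$$a_{j+1}=g\big(\kappa_\beta(S)^{-1}a_jz_\beta^*z_\beta a_j\big).$$
Here $g$ is a real continuous function with $g(1)=1$ that vanishes at $0$ and on $[1+\min_Jt_\beta,\infty)$. This has the required property. Indeed, $\kappa_\beta^{-1}Z_\beta^*Z_\beta$ equals $1+t_\beta+\dots+t_\beta^n$ on $z_\beta^nH_{j+1}$ when $\beta\notin S'$, and equals $(1-t_\beta)^{-1}$ when $\beta\in S'$.

Thus $a^S:=a_N$ vanishes in all later strata, and $p=\Pi_S(a^S)$ is the projection onto the vacuum. The elements $a^{S''}$ with $S''\prec S$ vanish in $\mathcal A_S$, which proves the first assertion.

The map $\Pi_S$ is injective on the kernel in question. The image of this kernel contains $C(J)p$, the elements $z_\mu p=r_\mu c_\mu p$, and the elements $z^np(z^m)^*$. So it contains $C(J\times\TT^S,\mathcal K(H_S))$. An irreducible representation of the quotient of $\Pi_S(\mathcal A)$ by this ideal kills $a^S$, and hence factors through $\mathcal A_{S^+}$. This gives the opposite inclusion.
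\end{proof}

\section{Independence of $q$}

We can now state the main results.

\begin{theorem}\label{top}
The topology of $\Sigma$, regarded as the spectrum of $\CD_q$, does not depend on $q\in(0,1)$.
\end{theorem}

\begin{theorem}\label{main}
Let $\mathbb D$ be an irreducible bounded symmetric domain and let $q_0\in(0,1)$. There are $*$-isomorphisms
$$\Theta_q:\CD_{q_0}\to\CD_q,\qquad 0<q<1,$$
which induce the identity map of $\Sigma$ and for which $q\mapsto\Theta_q(a)\in B(H_\emptyset)$ is norm continuous for every $a$.
\end{theorem}

We first prove three auxiliary lemmas.

\begin{lemma}\label{phi}
For every orthogonal set $S$ there is a real linear functional $\varphi$ that vanishes on $S$ and is negative on $F(S)$.
\end{lemma}

\begin{proof}
Subtract from $f$ a multiple of the coefficient of $\alpha_0$, to get a functional $f'$ that is increasing and negative on $\Phi$. Put $\varphi(\nu)=f'(\nu)-\sum_{\mu\in S}a_\mu f'(\mu)$, where $a_\mu=(\nu,\mu)/(\mu,\mu)$. Then $\varphi$ vanishes on $S$. If $\nu=\beta$ is free, then $a_\mu\ge0$, and $a_\mu=0$ unless $\mu>\beta$. Reflecting $\beta$ in all elements of $S$ gives a root whose $\alpha_0$-coefficient is $1-2\sum a_\mu$, so $\sum a_\mu\le1$. Therefore
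$$\varphi(\beta)=\sum a_\mu\big(f'(\beta)-f'(\mu)\big)+\Big(1-\sum a_\mu\Big)f'(\beta)<0.$$
\end{proof}

Fix $i\in I$, and write $\alpha=\alpha_i$ and $s$ for the reflection in $\alpha$. The set $\Phi$ splits into $\alpha$-strings of one, two or three roots, which we call singlets, doublets and triplets. If $f(\alpha)$ is taken very small, we get an admissible order in which all strings are intervals.

Triplets occur only in types $B$ and $C$, and there is at most one for each $i$. We denote it by $\mu_-<\mu_0<\mu_+$ and define an element $\iota\in T$ as follows.
\begin{itemize}
\item In type $C_n$, $\Phi=\{\varepsilon_a+\varepsilon_b:1\le a\le b\le n\}$ and $\alpha_i=\varepsilon_i-\varepsilon_{i+1}$. The triplet is $2\varepsilon_{i+1},\ \varepsilon_i+\varepsilon_{i+1},\ 2\varepsilon_i$. We let $\iota$ be $-1$ on $\varepsilon_i$ and $1$ on the other $\varepsilon_a$.
\item In type $B_{l+1}$, $\Phi=\{\varepsilon_0\}\cup\{\varepsilon_0\pm\varepsilon_a:1\le a\le l\}$. For $\alpha=\varepsilon_l$ the triplet is $\varepsilon_0-\varepsilon_l,\ \varepsilon_0,\ \varepsilon_0+\varepsilon_l$, and there are no doublets. We let $\iota$ be $-1$ on $\varepsilon_0,\dots,\varepsilon_l$.
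\end{itemize}
In both cases $\iota$ is $-1$ on $\mu_0$, and $1$ on $\mu_\pm$ and on all singlets.

An orthogonal set $S$ contains at most one root $\nu_-$ with $(\nu_-,\alpha)<0$, since a second one would have negative inner product with $\nu_-+\alpha\in\Phi$. Similarly, it contains at most one root $\nu_+$ with $(\nu_+,\alpha)>0$, and it contains neither if $\mu_0\in S$. If both occur, then $\eta=\nu_+-\nu_--\alpha$ is a root by \eqref{roots}, and $\eta\ne-\alpha$. We distinguish five cases for the pair $(S,i)$.
\begin{itemize}
\item[(a)] All elements of $S$ are singlets.
\item[(b)] The root $\nu_-$ occurs, and either $\nu_+$ does not occur or $\eta$ is positive and different from $\alpha$.
\item[(c)] The set $sS$ is in case (b).
\item[(d)] The set $S$ contains $\mu_-$ and $\mu_+$.
\item[(e)] The set $S$ contains $\mu_0$.
\end{itemize}

\begin{lemma}\label{cases}
Exactly one of the five cases holds. In case \textup{(b)},
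\begin{equation}\label{FS}
F(sS)=s\big(F(S)\sqcup\{\nu_-+\alpha\}\big).
\end{equation}
If $\nu_+$ occurs and $\nu_+-\alpha$ is free, then we are in case \textup{(c)}.
\end{lemma}

\begin{proof}
If neither $\nu_-$ nor $\nu_+$ occurs, we are in case (a) or (e). If just one occurs, we are in case (b) or (c). If both occur, then $\eta=\alpha$ is case (d). Otherwise we note that replacing $S$ by $sS$ replaces $\eta$ by $-s\eta$, which has the opposite sign.

The root $s\beta$ is shaded by $sS$ if and only if, for some $\mu\in S$, the difference $\beta-\mu$ is either $-\alpha$ or a positive root other than $\alpha$. So in case (b) only $\nu_-+\alpha$ and $\nu_+-\alpha$ can change their status. The first is orthogonal to $S\setminus\{\nu_\pm\}$ and differs from $\nu_+$ by $-\eta$, so it becomes free. The second equals $\nu_-+\eta$, so it is shaded both before and after. This proves \eqref{FS}. The last assertion follows because $\nu_+-\alpha$ is shaded in cases (b) and (d).
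\end{proof}

As in \cite[Section 2.3]{BGT}, the action of the $i$-th copy of quantum $\mathfrak{su}_2$ corresponds to a coaction
$$\mathcal D_i:\Pol\to\Pol\otimes\mathbb C[SU_2]_{q_i},\qquad q_i=q^{(\alpha,\alpha)/2}.$$
We use the standard representation $\Pi$ of $\mathbb C[SU_2]_{q_i}$ on $\ell^2$, given by $t_{11}=t_{22}^*$ and
$$t_{22}e_n=(1-q_i^{2n+2})^{1/2}e_{n+1},\qquad t_{12}e_n=q_i^{n+1}e_n,\qquad t_{21}e_n=-q_i^ne_n.$$
It generates $\mathcal T$. For a representation $\pi$ of $\Pol$ put $\pi*\Pi=(\pi\otimes\Pi)\circ\mathcal D_i$. Replacing $\Pi$ by the characters $\chi_\theta\circ\Pi$ gives the translates of $\pi$ by a circle $T_i\subset T$, which acts trivially on the weights orthogonal to $\alpha$. In particular, $\pi*\Pi$ weakly contains $\pi$.

If $y$ has weight $\nu$, then
\begin{equation}\label{shift}
\mathcal D_i(y)\text{ is a sum of terms }y'\otimes h,\quad y'\text{ of weight }s\nu-k\alpha,\quad\Pi(h)e_n\in\mathbb Ce_{n+k}.
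\end{equation}
For a string of $m+1$ roots, the two matrix coefficients of $\mathcal D_i$ that exchange its ends are non-zero real multiples of $t_{12}^m$ and $t_{21}^m$. The coefficient that takes the lower end to itself is $t_{22}^m$.

\begin{lemma}\label{rules}
For $x\in\TT^S$ we have $\supp(\pi_x*\Pi)=\cl Y_i(x)$, where $Y_i(x)\subset\Sigma$ does not depend on $q$ and is as follows in the five cases.
\begin{itemize}
\item[\textup{(a)}] $Y_i(x)=\{x\}$.
\item[\textup{(b)}] $Y_i(x)=\{y\}$ with $y\in\TT^{sS}$, and $\pi_x*\Pi\cong\pi_y$. Every $y\in\TT^{sS}$ arises in this way.
\item[\textup{(c)}] $Y_i(x)=T_ix$.
\item[\textup{(d)}] $Y_i(x)=\{y,\iota y\}$ with $y\in\TT^{S'}$, where $S'=(S\setminus\{\mu_\pm\})\cup\{\mu_0\}$, and $\pi_x*\Pi$ is a direct sum of copies of $\pi_y$ and $\pi_{\iota y}$. Every $y\in\TT^{S'}$ arises in this way.
\item[\textup{(e)}] $Y_i(x)=\{x,\iota x\}$.
\end{itemize}
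\end{lemma}

\begin{proof}
We use an admissible order in which the strings are intervals. Let $x=(S,c)$, let $\Omega$ be the vacuum vector of $\pi_x$, and put $L=\Omega\otimes\ell^2$. The products $\mathcal D_i(y)(1\otimes h)$ span the algebraic tensor product, so $L$ is cyclic for $\pi_x*\Pi$.

(a) Each string outside $S$ is entirely free or entirely shaded. Hence every unit vector of $L$ is a vacuum vector of type $x$, and $\pi_x*\Pi$ is a multiple of $\pi_x$.

(b) Let $\varphi$ be the functional of Lemma \ref{phi} for $sS$. If $z^n$ has weight $\lambda$, give $z^n\Omega\otimes e_m$ the degree $\varphi(s(\lambda+m\alpha))$. By \eqref{shift} and Lemma \ref{state}, an element of weight $\nu$ changes degrees by $\varphi(\nu)$. By \eqref{FS}, our space has the same graded dimension as $H_{sS}$ graded by $\varphi$. In particular, all degrees are non-positive and have finite multiplicity, and $\Omega'=\Omega\otimes e_0$ spans the part of degree $0$.

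Let $K$ be the cyclic subspace generated by $\Omega'$. A vector of $K$ that is killed by all elements of positive degree is a multiple of $\Omega'$. So the commutant of the representation on $K$ preserves $\mathbb C\Omega'$, and $K$ is irreducible. The grading implements a one-parameter subgroup of $T$. By its uniqueness, the vacuum vector $\Omega''$ of $K$ is therefore homogeneous. If $\beta$ is free for $\Omega''$, then $z_\beta^n\Omega''\ne0$ for all $n$, which forces $\varphi(\beta)\le0$. By Proposition \ref{tree}, $\Omega''$ has the largest degree in $K$, so it is a multiple of $\Omega'$.

By \eqref{shift}, $\langle z_{s\beta}\Omega',\Omega'\rangle=\lambda_\beta\langle z_\beta\Omega,\Omega\rangle$ for certain numbers $\lambda_\beta$. For $\beta\in S$ they are real, non-zero and continuous in $q$. Hence $\Omega'$ has type $y=(sS,c')$, where $c'_{s\mu}=\pm c_\mu$ with signs independent of $q$ and $c$. Comparing graded dimensions, we see that $K$ is the whole space.

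(c) By (b), $\pi_x\cong\pi_{x'}*\Pi$ for some $x'$, so $\pi_x*\Pi\cong\pi_{x'}*(\Pi\otimes\Pi)$. The representation $\Pi\otimes\Pi$ weakly contains all the $\Pi\otimes(\chi_\theta\circ\Pi)$. These form a faithful family for $C(SU_2)_{q_i}$ \cite{KS}, so $\Pi\otimes\Pi$ is weakly equivalent to their sum. Thus $\pi_x*\Pi$ is weakly equivalent to the sum of the $T_i$-translates of $\pi_x$.

(d) The elements of $S\setminus\{\mu_\pm\}$ are singlets. Since $2\mu_0=\mu_-+\mu_+$, each remaining string other than the triplet is entirely free or entirely shaded, and has the same status for $S$ and $S'$. So the generators outside the triplet satisfy the vacuum conditions on all of $L$.

Write $z_-,z_0,z_+$ for the generators of the triplet. We have $z_0\Omega=0$. The functional of Lemma \ref{phi} for $S$ vanishes on $\mu_0$, so $z_0^*\Omega\in\mathbb C\Omega$, and hence $z_0^*\Omega=0$. Thus $L$ reduces these three generators; call the restrictions $Z_-,Z_0,Z_+$. By Lemma \ref{adapted}, they satisfy \eqref{ZZ} with $\beta=\mu_-$.

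On $L=\ell^2$ we have $Z_-=\lambda\Pi(t_{12})^2+\lambda'\Pi(t_{22})^2$ with $\lambda'\ne0$. So $Z_-^*$ preserves the span of $e_0,\dots,e_n$, and its eigenvalues there have modulus less than $\|Z_-\|$. The powers of $Z_-^*/\|Z_-\|$ therefore tend strongly to $0$. Hence $Z_-$ is pure: $L=\bigoplus_nZ_-^nL_0$, where $L_0=\ker Z_-^*$. The space $L_0$ is invariant under $Z_0$ and $Z_+$ by \eqref{ZZ}, and under $Z_0^*$ by \eqref{R1}. By Lemma \ref{adapted} again, \eqref{ZZ} holds on $L_0$ for $\beta=\mu_0$ and $\gamma=\mu_0,\mu_+$.

The quadratic monomials in $z_-,z_0,z_+$ span a sum of simple modules of dimensions $5$ and $1$. Neither $z_-z_+$ nor $z_0^2$ is killed by $E_i$. So there is an invariant $z_-z_+-az_0^2$, with $a$ real, non-zero and continuous in $q$. It acts on $L$ as a positive multiple of $c_{\mu_-}c_{\mu_+}$. Compressing to $L_0$, we find that $-aZ_0^2$ equals this scalar. So $Z_0$ is invertible on $L_0$. By the Wold decomposition it is a multiple of a unitary, and then $Z_+=0$ on $L_0$ by \eqref{ZZ}.

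Consequently $L_0$ is spanned by vacuum vectors of types $(S',c')$, where $c'=c$ on the singlets and $(c'_{\mu_0})^2=-\operatorname{sign}(a)\,c_{\mu_-}c_{\mu_+}$. Both square roots occur, because $e_n\mapsto(-1)^ne_n$ commutes with $Z_-$ and, by \eqref{shift}, anticommutes with $Z_0$.

(e) By (d) there is $x'$ such that $\pi_{x'}*\Pi$ contains $\pi_x$ and has support $\cl\{x,\iota x\}$. This support contains $x'$. Since $\iota x'=x'$, we get $x'\in\cl\{x\}$, and hence $\supp(\pi_x*\Pi)\supset\cl\{x,\iota x\}$. Conversely, $\pi_x*\Pi$ is contained in $\pi_{x'}*(\Pi\otimes\Pi)$. As in (c), the latter is weakly equivalent to the sum of the $T_i$-translates of $\pi_{x'}*\Pi$, and $T_i$ fixes $x$ and $\iota x$.
\end{proof}

{\bf Proof of Theorem \ref{top}.}
Let $Y\subset\TT^S$, and let $\overline Y$ be its closure in the usual topology of the torus. Let $\widetilde Y\subset T$ be the preimage of $\overline Y$. The map $a\mapsto(t\mapsto\pi_{S,1}(ta))$ takes values in $C(\widetilde Y)\otimes\pi_{S,1}(\CD_q)$. Every irreducible representation of a $C^*$-subalgebra is contained in the restriction of an irreducible representation of the larger algebra. Hence $\cl Y=\bigcup_{y\in\overline Y}\cl\{y\}$, and the topology is determined by the closures of points.

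We argue by descending induction along $\prec$. Assume that the topology on the union of the strata later than $S$ is independent of $q$, and let $y=(S,c)$. We must show that $\cl\{y\}$ is independent of $q$.

\emph{Step 1.} Suppose that $(S,i)$ is in case (c) or (e). By Lemma \ref{rules}, $y\in Y_i(x)$ for a point $x$ in case (b) or (d). Since $x\in\cl Y_i(x)$, the stratum of $x$ is later than $S$. The image of $\pi_x*\Pi$ lies in $\pi_x(\CD_q)\otimes\mathcal T$. The irreducible representations of this algebra are $\pi_{x'}\otimes\mathrm{id}$ and $\pi_{x'}\otimes\chi_\theta$, with $x'\in\cl\{x\}$. Therefore
\begin{equation}\label{rec}
\cl Y_i(x)=Y_i(x)\ \cup\ T_i\cl\{x\}\ \cup\bigcup_{x'\in\cl\{x\}\setminus\{x\}}\cl Y_i(x').
\end{equation}
By Lemma \ref{rules}, $Y_i(x')$ can meet $\TT^S$ only if $x'$ lies in $\TT^S$ or in the stratum of $x$. Lemma \ref{series} excludes this for the points $x'$ in \eqref{rec}. So these sets $Y_i(x')$ lie in strata later than $S$, and the right-hand side of \eqref{rec} is independent of $q$. Thus $\cl\{y\}$ is independent of $q$ in case (c), and $\cl\{y,\iota y\}$ is independent of $q$ in case (e).

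\emph{Step 2.} Put $\Phi_0=\Phi$. As long as $\Phi_k\ne\emptyset$, let $\gamma_{k+1}$ be its least element and put $\Phi_{k+1}=\Phi_k\cap\gamma_{k+1}^\perp$. These are Harish-Chandra's strongly orthogonal roots. Each non-empty $\Phi_k$ is the set of weights of a simple module over a standard Levi subalgebra of $\mathfrak k$. Indeed, by \eqref{roots}, $\Phi_{k+1}$ corresponds to an extreme eigenspace of the antidominant element $\gamma_{k+1}$, and such an eigenspace is simple over the centralizer. In particular, if $\mu\in\Phi_k\setminus\{\gamma_{k+1}\}$, then $\mu-\alpha_i\in\Phi_k$ for some $i\in I$.

Suppose that $S=\{\gamma_1,\dots,\gamma_k\}$, $k\geq0$. We claim that
$$\cl\{y\}=\{(S',c'):S'\supset S,\ c'|_S=c\}.$$
Every root orthogonal to $S$ is larger than the elements of $S$, so the inclusion $\supset$ was shown in the proof of Theorem \ref{class}. No free root precedes an element of $S$. By the proof of Proposition \ref{tree}, $\pi_y(z_\mu)$ is then the scalar $r_\mu c_\mu$ for $\mu\in S$. The same holds at all points of $\cl\{y\}$, and Lemma \ref{state} gives the inclusion $\subset$.

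\emph{Step 3.} It remains to treat sets $S$ that are not of this form and are not in case (c) for any $i$. List the elements of $S$ in increasing order as $\gamma_1,\dots,\gamma_k,\mu,\dots$ with $\mu\ne\gamma_{k+1}$. For some $i$, the root $\mu-\alpha_i$ lies in $\Phi_k$ and is therefore free. By Lemma \ref{cases}, $\mu$ is the middle root $\mu_0$ of an $\alpha_i$-triplet. We fix this $i$, for which $S$ is in case (e).

We claim that $\pi_y(z_\beta)=0$ for every root $\beta$ in an $\alpha_i$-doublet. Only type $C_n$ needs an argument. Suppose that the first few elements of $S$ involve exactly the indices greater than $m$, and that the next one is $\varepsilon_a+\varepsilon_b$ with $a\le b\le m$. By Lemma \ref{cases}, if $b<m$ then $(S,b)$ is in case (c), and if $b=m$ and $a<m-1$ then $(S,a)$ is in case (c). So this element is $2\varepsilon_m$ or $\varepsilon_{m-1}+\varepsilon_m$. By induction, $S$ partitions a final segment of $\{1,\dots,n\}$ into singletons and adjacent pairs, one of which is $\{i,i+1\}$.

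A doublet root has the form $\varepsilon_a+\varepsilon_b$, where $a\in\{i,i+1\}$ and $b\notin\{i,i+1\}$. It is shaded by $\mu_0$ if $b<i$, and by the element of $S$ involving $b$ if $b>i+1$. Hence $\iota'$, the element of $T$ that is $-1$ on $\varepsilon_i,\varepsilon_{i+1}$ and $1$ on the other $\varepsilon_a$, is trivial on $S\cup F(S)$. It equals $-1$ on each doublet root $\beta$. By Lemma \ref{state}, all matrix entries $\omega((z^m)^*z_\beta z^n)$ vanish, which proves the claim.

Now apply \eqref{R1} to $\mu_0$ and another root $\beta$ outside the doublets. The relation is odd under $\iota$, so each correction term contains a doublet generator. Hence, at every point of $\cl\{y\}$, the operator $z_{\mu_0}$ commutes with each $z_\beta$ up to a positive factor. In particular, $\bar c_{\mu_0}\pi_y(z_{\mu_0})$ is diagonal and positive in the basis $z^n\Omega$.

Let $y'=(S',c')\in\cl\{y\}$, with vacuum vector $\Omega'$. Then $\bar c_{\mu_0}\pi_{y'}(z_{\mu_0})\ge0$. If $\mu_0\in S'$, it follows that $c'_{\mu_0}=c_{\mu_0}$. If $\mu_0\notin S'$, then $\langle z_{\mu_0}\Omega',\Omega'\rangle=0$, so $z_{\mu_0}\Omega'=0$ and therefore $\pi_{y'}(z_{\mu_0})=0$. In the latter case $\pi_{y'}\circ\iota=\pi_{y'}$, and $y'$ also lies in $\cl\{\iota y\}$. The same applies with $y$ and $\iota y$ interchanged. We conclude that
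$$\cl\{y\}=\{(S',c')\in\cl\{y,\iota y\}:\mu_0\notin S'\text{ or }c'_{\mu_0}=c_{\mu_0}\}.$$
By Step 1, this set is independent of $q$. \qed

\medskip

To pass from the spectrum to the algebra we need a result from extension theory. Let $H$ be a separable infinite-dimensional Hilbert space, and $R$ a finite-dimensional compact metrizable space. Let $\mathcal L(R)$ be the algebra of $*$-strongly continuous functions $R\to B(H)$, and put $\mathcal Q(R)=\mathcal L(R)/C(R,\mathcal K)$. This algebra contains $C(R,B(H)/\mathcal K)$. A unital $*$-homomorphism $C\to\mathcal Q(R)$ is \emph{homogeneous} if all its evaluations $C\to B(H)/\mathcal K$ are injective.

For a separable unital type I algebra $C$, Pimsner, Popa and Voiculescu \cite{PPV} showed that the homogeneous homomorphisms, up to conjugation by unitaries of $\mathcal L(R)$, form a group $\operatorname{Ext}(R;C)$ which is a homotopy invariant functor of $R$. We use only the following consequence.

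\begin{itemize}
\item[(E)] If $R$ is a cube, every homogeneous homomorphism $C\to\mathcal Q(R)$ is conjugate, by a unitary of $\mathcal L(R)$, to a constant one.
\end{itemize}

{\bf Proof of Theorem \ref{main}.}
It suffices to construct $\Theta_q$ for $q$ in a compact interval $J\ni q_0$, with $\Theta_{q_0}=\mathrm{id}$, since such families can be composed along adjacent intervals. We prove the following by descending induction on $S$: there is a $*$-homomorphism $\Theta$ from the fibre of $\mathcal A_S$ at $q_0$ to $\mathcal A_S$, whose evaluations $\Theta_q$ are isomorphisms that preserve the labels of irreducible representations, with $\Theta_{q_0}=\mathrm{id}$. For $S=\emptyset$ this is the theorem.

Assume that $\Theta:B\to\mathcal A_{S^+}$ has been constructed, where $B$ is the fibre of $\mathcal A_{S^+}$ at $q_0$. If $F(S)=\emptyset$, then $\mathcal A_S=C(J\times\TT^S)\oplus\mathcal A_{S^+}$ by Lemma \ref{series}, and there is nothing to do. So let $H=H_S$ be infinite-dimensional. By Lemma \ref{series}, $\Pi_S$ induces a map $\mathcal A_{S^+}\to C(J\times\TT^S,B(H)/\mathcal K)$. Composing it with $\Theta$, we get a pointwise norm continuous family of unital homomorphisms
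$$\tau_{q,c}:B\to B(H)/\mathcal K .$$
Put $\tau^0_{q,c}=\tau_{q_0,c}$. For a closed set $R\subset J\times\TT^S$, call a unitary $u\in\mathcal L(R)$ an \emph{intertwiner over $R$} if
\begin{equation}\label{inter}
u\,\tau^0(b)\,u^*=\tau(b)\quad\text{in }\mathcal Q(R)\text{ for all }b\in B.
\end{equation}
Since $u$ commutes with $C(R)$, the identity \eqref{inter} then holds for all continuous functions $b:R\to B$ as well. We want an intertwiner over $J\times\TT^S$ that equals $1$ on $\{q_0\}\times\TT^S$.

Subdivide $\TT^S$ into small cubes and proceed by induction over the skeleta. Let $e$ be a closed cell. Suppose that $u$ is already defined over
$$R=(J\times\partial e)\cup(\{q_0\}\times e).$$
Choose a continuous section $c\mapsto t_c$ of $T\to\TT^S$ over $e$. Using the action of $T$ on $B$, put $\sigma_{q,c}=\tau_{q,c}\circ t_c^{-1}$ and $\sigma^0_{q,c}=\sigma_{q_0,c}$.

The kernel of $\tau_{q,c}$ is the ideal of $B$ that corresponds to the closed set $\cl\{(S,c)\}\setminus\{(S,c)\}$. Here we use Theorem \ref{top} and the fact that $\Theta_q$ preserves labels. This set is the $t_c$-translate of the corresponding set for $c=1$. Hence all the $\sigma_{q,c}$ have the same kernel. So $\sigma$ and $\sigma^0$ are homogeneous homomorphisms from one and the same type I quotient of $B$ to $\mathcal Q(J\times e)$. By the remark after \eqref{inter}, a unitary is an intertwiner if and only if it conjugates $\sigma^0$ to $\sigma$.

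By (E) there are unitaries $v,v_0\in\mathcal L(J\times e)$ such that $v\sigma v^*$ and $v_0\sigma^0v_0^*$ are constant. Over $R$, the unitary $w=vuv_0^*$ conjugates the second constant homomorphism to the first. Let $r:J\times e\to R$ be a retraction. Then $w\circ r$ does the same over $J\times e$. Hence $v^*(w\circ r)v_0$ is an intertwiner over $J\times e$ that extends $u$. Intertwiners over finitely many closed sets that agree on the overlaps glue to an intertwiner over the union. This completes the construction of $u$.

Let $a$ be an element of the fibre of $\mathcal A_S$ at $q_0$, with image $b\in B$. Lift $\Theta(b)$ to $\tilde a\in\mathcal A_S$. By \eqref{inter}, the function
\begin{equation}\label{conj}
(q,c)\mapsto u_{q,c}\,\pi_{S,c}(a)\,u_{q,c}^*
\end{equation}
differs from $\Pi_S(\tilde a)$ by an element of $C(J\times\TT^S,\mathcal K)$. By Lemma \ref{series} there is a unique element $\Theta'(a)\in\mathcal A_S$ that lifts $\Theta(b)$ and whose image under $\Pi_S$ is \eqref{conj}. By uniqueness, $\Theta'$ is a $*$-homomorphism and $\Theta'_{q_0}=\mathrm{id}$. Each $\Theta'_q$ is an automorphism on the ideal $C(\TT^S,\mathcal K)$ and induces $\Theta_q$ on the quotient, so it is an isomorphism. It preserves the labels in $\TT^S$ by \eqref{conj}, and the other labels by the inductive hypothesis. \qed

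\medskip

Because they preserve labels, the isomorphisms $\Theta_q$ pass to all quotients. Consider the ball of $n\times n$ matrices. The quotient by the Shilov boundary ideal is $C(U_n)_q$ \cite{BGT}, and its spectrum consists of $n!$ tori of dimension $n$. These are the strata with $|S|=n$. So $\Theta_q$ identifies the closed quantum matrix balls together with their Shilov boundaries.

The classification also shows that a closed quantum domain has the $K$-theory of a point.

\begin{cor}
$K_0(\CD_q)=\mathbb Z[1]\cong\mathbb Z$ and $K_1(\CD_q)=0$.
\end{cor}

\begin{proof}
For an orthogonal set $S\subset\{\beta_1,\dots,\beta_j\}$, consider the image of $\CD_q$ under the sum of all $\pi_{S',c}$ with $S'\cap\{\beta_1,\dots,\beta_j\}=S$. By the proof of Lemma \ref{series}, this image contains $P_j$, and its corner $C_{j,S}$ by $P_j$ has exactly these representations as its spectrum. The elements $z_\mu P_j$, $\mu\in S$, generate a central copy of $C(\TT^S)$. We show by descending induction on $j$ that $C(\TT^S)\to C_{j,S}$ is an isomorphism in $K$-theory. The case $j=0$ is the corollary.

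For $j=N$ the map is an isomorphism. If $\beta=\beta_{j+1}$ is shaded, then $C_{j,S}=C_{j+1,S}$. Otherwise the projection onto $\ker Z_\beta^*$ generates an ideal of $C_{j,S}$ with full corner $C_{j+1,S}$ and quotient $C_{j+1,S\cup\{\beta\}}$. The element $Z_\beta$ generates a copy of $\mathcal T$, and $C(\TT^S)\otimes\mathcal T\to C_{j,S}$ maps the Toeplitz extension tensored with $C(\TT^S)$ to this extension. By the inductive hypothesis and the five lemma, it is an isomorphism in $K$-theory. So is the inclusion $C(\TT^S)\to C(\TT^S)\otimes\mathcal T$.
\end{proof}

Finally, the parameter $q$ is recorded by the holomorphic functions.

\begin{proposition}
If $\dim\mathbb D>1$ and the Banach algebras $A(\mathbb D)_q$ and $A(\mathbb D)_{q'}$ are isomorphic, then $q=q'$.
\end{proposition}

\begin{proof}
The circle action $z_\beta\mapsto\theta z_\beta$ gives bounded projections of $A(\mathbb D)_q$ onto its homogeneous components. Hence the character that kills all $z_\beta$ has an $N$-dimensional space of bounded point derivations. If $\mathfrak m$ is its kernel, then $\bigoplus_k\overline{\mathfrak m^k}/\overline{\mathfrak m^{k+1}}\cong\mathbb C[\mathfrak p^-]_q$.

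Let $\chi$ be a character with $\chi(z_\beta)\ne0$ for some $\beta$. Choose $i\in I$ and a sign such that $\gamma=\beta\pm\alpha_i\in\Phi$. Applying \eqref{R1} with an order in which the $\alpha_i$-strings are intervals, we get $z_\gamma z_\beta=\lambda z_\beta z_\gamma$ with $\lambda\ne1$. So $\chi$ and all point derivations at $\chi$ vanish on $z_\gamma$, and the space of these derivations has dimension less than $N$. Thus $A(\mathbb D)_q$ determines $\mathfrak m$, and hence the graded algebra $\mathbb C[\mathfrak p^-]_q$.

Suppose that $xy=\lambda yx$ for non-zero elements $x,y$ of degree one. Comparing the terms of largest size, we find that $\lambda=1$ or $\lambda=q^{\pm(\beta,\gamma)}$ for some $\beta\ne\gamma$. Since $\alpha_0$ is a long root, $(\beta,\gamma)\le(\alpha_0,\alpha_0)/2$. Equality holds for $\beta_1$ and $\beta_2$, whose relation \eqref{R1} has no correction terms. So the smallest possible $\lambda$ is $q^{(\alpha_0,\alpha_0)/2}$, which determines $q$.
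\end{proof}

\end{document}
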